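# Anonymity Meets Matroids: Constant-Factor Approximations for Diverse and Strongly Private Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $k$-median and $k$-means clustering when every cluster must contain a prescribed mix of points, such as $\ell$ different colors (distinct $\ell$-diversity) or a given number of points of each color (strong privacy). For these objectives, earlier algorithms take time exponential in $k$ or in the number of colors. We give a deterministic polynomial-time constant-factor approximation that violates no constraint. It applies whenever each cluster is required to span a given matroid, and its ratio depends only on the exponent in the objective. We also show that the problem becomes inapproximable if the requirement may differ between centers.

## 1 Introduction

In a constrained clustering problem, points in a metric space must be grouped around at most $k$ centers so that every group is admissible. Such problems arise in fair machine learning (Chierichetti et al. 2017) and in data anonymization, where each cluster is published in place of its members (Aggarwal et al. 2010). The simplest anonymity requirement is a lower bound on the cluster size. This protects little if all members share the same sensitive value, or *color*, and so several stronger requirements have been proposed:

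- *Distinct $\ell$-diversity* asks for at least $\ell$ different colors in each cluster (Machanavajjhala et al. 2007).
- *Sensitive anonymity* combines this with a size bound (Truta and Vinay 2006).
- *Strong privacy* asks for at least $L_h$ points of every color $h$ in each cluster (Rösner and Schmidt 2018).

For size bounds, constant-factor approximations are known for facility location (Svitkina 2010; Ahmadian and Swamy 2012; Li 2019), and they carry over to $k$-median (Arutyunova and Schmidt 2021). The latter authors point out that these algorithms chain an unbounded number of triangle inequalities and therefore do not extend to squared distances.

With colors, constant ratios are known for minimizing the maximum radius. Li, Yi and Zhang (2010) treat a variant of $\ell$-diversity, and Rösner and Schmidt (2018) give a 4-approximation for strongly private $k$-center. Less is known for sums of distances. Bera et al. (2019) discuss strong privacy alongside their algorithm for size bounds, which takes time exponential in $k$. The coreset-based algorithms of Bandyapadhyay, Fomin and Simonov (2024) also take time exponential in $k$. Dai, Makarychev and Vakilian (2022) handle $k$-median under general constraints on color counts, with ratio $O(\log k)$ and running time $n^{O(\gamma)}$ for $\gamma$ colors. Recent polynomial-time results concern color *proportions*, and they either lose a factor of at least $\log k$ (Vakilian 2026) or violate the constraints (Cheng et al. 2026).

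In this article, we ask whether these three requirements admit polynomial-time constant-factor approximations for $k$-median and $k$-means. To our knowledge, this was open even for strongly private $k$-median with two colors. Each of the requirements says that every cluster *spans a matroid* on the point set. We therefore study the general problem SPANNING $(k,z)$-CLUSTERING, which minimizes the sum of $z$-th powers of distances under such a constraint. Section 2 gives the formal definition.

**Contributions.** Size bounds may vary from center to center without ruling out a constant ratio (Li 2019). We first observe that this freedom is not available with colors.

**Theorem 1.** *If the bounds $L_h$ may depend on the center, then for all fixed $z\ge1$ and $\eta>0$ it is NP-hard to approximate strongly private $(k,z)$-clustering within $n^{1-\eta}$.*

Our main result is that a common requirement for all centers suffices for a constant ratio, whatever the matroid.

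**Theorem 2.** *For every integer $z\ge1$ there is a constant $C_z$ such that SPANNING $(k,z)$-CLUSTERING admits a deterministic polynomial-time $C_z$-approximation.*

***Applications.*** Choosing suitable matroids answers the question above.

**Corollary 3.** *Metric $k$-median, metric $k$-means and Euclidean $k$-means admit polynomial-time constant-factor approximations under distinct $\ell$-diversity and under strong privacy, each with or without an additional lower bound on the cluster size. The ratios are independent of $k$, the bounds, the number of colors and the dimension.*

Since these problems contain their unconstrained versions, which are APX-hard, only the values of the constants can be improved.

***Techniques.*** One step of our proof (Lemma 7) adapts the matching-based rerouting of Ganian, Hoang and Wietheger (2025), developed for a parameterized approximation of fair matrix editing. They describe a solution by its *edit graph*, split the edges at each vertex into groups of equal size, and decompose the bipartite multigraph on these groups into matchings by König's theorem. One matching then dictates how edges are redirected, at a loss independent of the group size.

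Our proof replaces long moves by chains of short ones. Moving a point across $h$ unit steps costs $h^2$ under the $k$-means objective, while shifting one point across each step costs only $h$. However, each intermediate cluster can take part in only a limited number of shifts. We group the visits of our routes once along the routes and once at the clusters, and a König matching decides where each route stops. Matroid augmentation supplies a suitable point at every stop.

Two further ingredients produce the routes. A linear program yields clusters whose deficits are bounded by a single number per cluster, regardless of which colors are missing. A local search, analyzed through a dual formula, then selects clusters to dissolve. Viewing dissolved clusters as suppliers goes back to Svitkina (2010).

## 2 Preliminaries

Fix an integer $z\ge1$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on $z$. For a nonnegative vector $x$, let $x(A)$ be the sum of its entries in $A$ and $|x|$ the sum of all its entries. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. Distances are rational, and distinct points may be at distance zero.

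Let $M$ be a matroid on $P$ with rank function $\mathrm{rk}$ and rank $r$. Its independence and base polytopes are
$$\mathcal I=\{x\ge0: x(A)\le \mathrm{rk}(A)\text{ for all }A\subseteq P\},\qquad \mathcal B=\{x\in\mathcal I:|x|=r\}.$$
A set *spans* if it has rank $r$. A vector *spans* if it dominates a vector of $\mathcal B$.

> **SPANNING $(k,z)$-CLUSTERING**
>
> **Input:** A set $P$ of $n$ points, a nonempty set $F$ of centers with opening costs $g_i\ge0$, a metric $d$ on $P\cup F$, an integer $k\ge1$, and a matroid $M$ on $P$ given by an independence oracle.
>
> **Task:** Find $O\subseteq F$ with $|O|\le k$ and $\sigma:P\to O$ such that $\sigma^{-1}(i)$ spans for every $i\in O$, minimizing $\sum_{i\in O}g_i+\sum_{p\in P}d(p,\sigma(p))^z$.

A single cluster is always feasible. We denote the optimum by $\mathrm{OPT}$.

**Fact 1** (Edmonds 1970; see Schrijver 2003).

- (a) For $\lambda\ge0$ and $x\ge0$, every maximal $y\in\lambda\mathcal I$ with $y\le x$ satisfies $|y|=\min_{A\subseteq P}\big(\lambda\,\mathrm{rk}(A)+x(P\setminus A)\big)$.
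- (b) For $x\in\mathcal I$, the sets $A$ with $x(A)=\mathrm{rk}(A)$ are closed under union.
- (c) The greedy algorithm optimizes linear functions over $\mathcal I$.
- (d) The intersection of two independence polytopes is integral, and a minimum-weight common independent set of given size can be found in polynomial time.

All linear programs below can be solved in polynomial time by the ellipsoid method, because separation is submodular function minimization (Grötschel, Lovász and Schrijver 1988). Extending $a$ to a maximal vector of $\mathcal I$ below $a+b$ and applying Fact 1(a) gives the following.

**Observation 1.** *For all $a\in\mathcal I$ and $b\in\mathcal B$ there is a vector $0\le a'\le b$ with $a+a'\in\mathcal B$. In particular, $|a'|=r-|a|$.*

**Fact 2** (König 1916). *The edges of a bipartite multigraph of maximum degree at most $K$ can be partitioned into $K$ matchings.* Each of these matchings covers all vertices of degree exactly $K$.

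**Distributions and edit graphs.** A *distribution* $\mu$ on a set $V\subseteq P$ assigns to each $v\in V$ a vector $\mu_v\in\mathbb R^P_{\ge0}$, such that $\sum_v\mu_v(p)=1$ for every $p$. The *initial* distribution $\mu^0$ places each point entirely at itself.

An *edit graph* from $\mu$ to $\mu'$ specifies how much of each point moves from $v$ to $u$, so that $\mu$ becomes $\mu'$. Each unit so moved costs $d(v,u)^z$. Let $W(\mu,\mu')$ be the minimum cost of such an edit graph. Composing two edit graphs shows
$$W(\mu,\mu'')\le2^{z-1}\big(W(\mu,\mu')+W(\mu',\mu'')\big).\tag{1}$$
We apply (1) only a constant number of times.

## 3 Inapproximability for Center-Dependent Requirements

**Proof of Theorem 1.** We reduce from 3-DIMENSIONAL MATCHING (Karp 1972), given by disjoint sets $A,B,C$ of size $m$ and a nonempty set of triples. Take a star with unit edges and leaf set $A$, and let $N=\lceil(4m^2)^{1/\eta}\rceil$. At each leaf, place $N$ points of a color that no center requires. At the hub, place one point of color $h$ for each $h\in B\cup C$. For each triple $(a,b,c)$, create a center at $a$ that requires one point of color $b$ and one of color $c$. Set $k=m$ and all opening costs to zero.

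A perfect matching gives a solution of cost $2m$. Conversely, the open centers of any solution require disjoint pairs of colors. If there is no perfect matching, then some leaf has no open center, and the cost is at least $2N$. As $n\le3mN$, the gap $N/m$ exceeds $n^{1-\eta}$. ∎

## 4 Reduction to Almost Spanning Sites

We first gather the points at well-separated *sites*, each of which almost spans. We use the filtering technique of Charikar et al. (2002). Compute a rational optimal solution of
$$\min\ \sum_i g_iy_i+\sum_{p,i}d(p,i)^zx_{pi}$$
subject to
$$\sum_ix_{pi}=1,\qquad 0\le x_{pi}\le y_i,\qquad w_i(p)\le x_{pi},\qquad w_i\in y_i\mathcal B .$$
Its value is at most $\mathrm{OPT}$. Let $R_p=(\sum_i x_{pi}d(p,i)^z)^{1/z}$, so that $\sum_pR_p^z\le\mathrm{OPT}$.

Scan the points in nondecreasing order of $R_p$. Add $p$ to the initially empty set $V$ of sites if it is farther than $64R_p$ from all sites chosen so far. Then every $p$ has a site $v_p$ with $R_{v_p}\le R_p$ and $d(p,v_p)\le64R_p$. Moreover, distinct sites satisfy $d(u,v)>64\max(R_u,R_v)$. Distinguishing the cases $v=v_p$ and $v\ne v_p$ gives
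$$R_v\le R_p+d(p,v)/64\qquad\text{for all }p\in P,\ v\in V.\tag{2}$$
Let $\psi(i)$ be a site nearest to the center $i$. Since $d(i,\psi(i))\le d(i,v_p)$, we have
$$d(p,\psi(i))\le2d(p,i)+64R_p\qquad\text{for all }p\in P,\ i\in F.\tag{3}$$

Define a distribution on $V$ by $\mu_v(p)=\sum_{i\in\psi^{-1}(v)}x_{pi}$, and set $\theta(v)=1-\mu_v(v)$. If $|V|\ge2$, let $\Delta_v>0$ be the distance from $v$ to the nearest other site, and let $f(v)=|\mu_v|\Delta_v^z$. Thus $f(v)$ is the cost of moving the contents of $v$ to that site. From now on, $\varepsilon=1/32$.

**Lemma 1.** *We have $W(\mu^0,\mu)\lesssim\mathrm{OPT}$. If $|V|\ge2$, then*

- *(i) every site $v$ satisfies $\theta(v)\le\varepsilon$ and $\mu_v\ge(1-\theta(v))\,b$ for some $b\in\mathcal B$; and*
- *(ii) $\sum_v\theta(v)f(v)\lesssim\mathrm{OPT}$.*

*Proof.* The first claim follows from (3). If $\psi(i)\ne v$, then $\Delta_v\le d(v,\psi(i))\le2d(v,i)$. Hence $\theta(v)\Delta_v^z\le2^zR_v^z$, and $\Delta_v>64R_v$ gives $\theta(v)\le\varepsilon$.

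Further, $\mu_v$ dominates $\sum_{i\in\psi^{-1}(v)}w_i$. This vector lies in $Y\mathcal B$ for $Y=\sum_{i\in\psi^{-1}(v)}y_i\ge\mu_v(v)$, which proves (i). Finally, by (2),
$$\sum_v\theta(v)f(v)\le2^z\sum_{v,p}\mu_v(p)R_v^z\lesssim\sum_pR_p^z+W(\mu^0,\mu)\lesssim\mathrm{OPT}.\qquad∎$$

For nonempty $S\subseteq V$, let $\mathrm{cost}(S)$ be the minimum of $W(\mu,\mu')$ over all distributions $\mu'$ on $S$ in which every $\mu'_v$ spans. It is infinite if there is no such distribution. The next lemma shows that it suffices to choose $S$. Its last step is the nesting argument used by Arutyunova and Schmidt (2021).

**Lemma 2.** *Some nonempty $S^*\subseteq V$ has $\mathrm{cost}(S^*)\lesssim\mathrm{OPT}$. Conversely, given $S$ of finite cost, we can compute in polynomial time a solution of cost $\lesssim\mathrm{cost}(S)+\mathrm{OPT}$.*

*Proof.* Take an optimal solution and move the cluster of each center $i$ to $\psi(i)$. Unions of spanning sets span, so the first claim follows from (1), (3) and Lemma 1.

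For the converse, let $\varphi(v)$ be a cheapest center within distance $2R_v$ of the site $v$. These balls are disjoint, and by Markov's inequality each has $y$-mass at least $1/2$. So $\varphi$ is injective and $\sum_vg_{\varphi(v)}\le2\,\mathrm{OPT}$.

Let $\mu'$ attain $\mathrm{cost}(S)$. By (2), $d(p,\varphi(v))\le2d(p,v)+2R_p$. Together with (1), this gives
$$\Gamma:=\sum_{p\in P,\,v\in S}\mu'_v(p)\,d(p,\varphi(v))^z\lesssim\mathrm{cost}(S)+\mathrm{OPT}.$$

Let $c_p=\min_{v\in S}d(p,\varphi(v))^z$. We compute disjoint bases, one for each $v\in S$, of minimum total weight, where putting $p$ in the base of $v$ has weight $d(p,\varphi(v))^z-c_p\ge0$. This is the intersection of a direct sum of copies of $M$ with a partition matroid. Vectors of $\mathcal B$ below the $\mu'_v$ form a fractional solution of weight at most $\Gamma-\sum_pc_p$. By Fact 1(d), we find an integral solution that is no heavier. Assign each base to its center and every other point to a nearest center of $\varphi(S)$. The resulting assignment $\sigma$ has spanning clusters and connection cost at most $\Gamma$.

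It remains to reduce the number of centers. Compute a set $C\subseteq P$ of at most $k$ points with $\sum_pd(p,C)^z\lesssim\mathrm{OPT}$, using a constant-factor approximation for unconstrained $(k,z)$-clustering (Gupta and Tangwongsan 2008). Group the open centers by their nearest point of $C$. Merge each group into its member closest to that point. The new distance of $p$ to its center is at most
$$d(p,\sigma(p))+2d(\sigma(p),C)\le3d(p,\sigma(p))+2d(p,C),$$
and the opening cost does not increase. ∎

If $|V|=1$, then $\mathrm{cost}(V)=0$ and we are done. We henceforth assume $|V|\ge2$.

## 5 Selecting Donors via Local Search

Dissolving a site frees almost a whole base, and by Observation 1 any base can repair any deficit. We first select such *donor* sites under two optimistic assumptions: donors have unlimited supply, and their supply can be passed along arbitrary paths. Section 6 removes both assumptions.

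Let $\rho$ be the shortest-path metric of the complete graph on $V$ with edge lengths $d(u,v)^z$. For nonempty $T\subseteq V$, set $\pi^T_u=\rho(u,T)$. Every vector $\pi=\pi^T$ satisfies
$$|\pi_u-\pi_v|\le d(u,v)^z\qquad\text{for all }u,v\in V.\tag{4}$$

A *share* is a pair $q=(p,v)\in Q:=P\times V$. It has *home* $v(q)=v$ and mass $m_q=\mu_v(p)$, and we set $c(q,u)=d(v(q),u)^z$. Extend $M$ to $Q$ by replacing each point with its shares as parallel copies. We again write $\mathrm{rk}$ for the rank function, and $\hat{\mathcal I},\hat{\mathcal B}$ for the polytopes. A nonnegative vector on $Q$ lies in $\hat{\mathcal I}$ (or $\hat{\mathcal B}$) exactly when summing over the shares of each point gives a vector of $\mathcal I$ (or $\mathcal B$).

For $\pi\in\mathbb R^V_{\ge0}$, define
$$H(\pi)=\min\Big\{\sum_u\Big(\sum_qc(q,u)\,x_u(q)+\pi_u\,(r-|x_u|)\Big):\ x_u\in\hat{\mathcal I},\ \ \sum_ux_u(q)\le m_q\Big\}.$$
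In words, each site collects an independent vector of shares and pays $\pi_u$ for each missing unit. Our objective is $G(T)=f(T)+H(\pi^T)$.

We need three properties of $H$. The second is a familiar phenomenon in discrete convex analysis (Murota 2003), and the third uses the geometry.

**Lemma 3.** *For all $\pi,\pi'\ge0$:*

- *(a) $H$ is nondecreasing, and $H(2\pi)\le2H(\pi)$;*
- *(b) $H(\pi\vee\pi')+H(\pi\wedge\pi')\ge H(\pi)+H(\pi')$;*
- *(c) if $\pi$ satisfies (4), then $H(\pi+\pi')\le H(\pi)+2H(\pi')$.*

*Proof.* Part (a) is immediate from the definition. For the other parts, dualize the constraints $\sum_ux_u(q)\le m_q$ with prices $\beta_q\ge0$, and let
$$D_u(\beta,t)=r-\mathrm{rk}\{q:c(q,u)+\beta_q\le t\}.$$
By Fact 1(c), site $u$ fills the $j$-th of its $r$ places at the smallest price $t$ for which the displayed set has rank at least $j$, or pays $\pi_u$ if that is cheaper. Linear programming duality thus gives $H(\pi)=\max_{\beta\ge0}\Phi(\pi,\beta)$, where
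$$\Phi(\pi,\beta)=\sum_u\int_0^{\pi_u}D_u(\beta,t)\,dt-\sum_qm_q\beta_q .$$

For (b), let $\beta,\beta'$ be optimal for $\pi,\pi'$. Submodularity of the rank gives
$$D_u(\beta\vee\beta',t)+D_u(\beta\wedge\beta',t)\ge D_u(\beta,t)+D_u(\beta',t).$$
Use this for $t<\min(\pi_u,\pi'_u)$. For $t$ between $\pi_u$ and $\pi'_u$, use that $D_u$ is nondecreasing in $\beta$. The linear terms agree, and so
$$\Phi(\pi\vee\pi',\beta\vee\beta')+\Phi(\pi\wedge\pi',\beta\wedge\beta')\ge\Phi(\pi,\beta)+\Phi(\pi',\beta').$$

For (c), let $\beta$ be optimal for $\pi+\pi'$. Split it as $\beta=\beta^1+2\beta^2$, where $\beta^1_q=\min(\beta_q,\pi_{v(q)})$. We bound the two parts of each integral separately.

First, let $t<\pi_u$. If $c(q,u)+\beta^1_q\le t$, then (4) implies $\beta_q^1<\pi_{v(q)}$, and so $\beta^1_q=\beta_q$. Hence $D_u(\beta,t)\le D_u(\beta^1,t)$.

Second, let $s\ge0$. If $c(q,u)+\beta^2_q\le s/2$, then (4) implies
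$$c(q,u)+\beta_q\le c(q,u)+\pi_{v(q)}+2\beta_q^2\le\pi_u+2\big(c(q,u)+\beta^2_q\big)\le\pi_u+s.$$
Hence $D_u(\beta,\pi_u+s)\le D_u(\beta^2,s/2)$.

Integrating yields $\Phi(\pi+\pi',\beta)\le\Phi(\pi,\beta^1)+2\Phi(\pi'/2,\beta^2)\le H(\pi)+2H(\pi')$. ∎

These properties let us run the local search for facility location of Arya et al. (2004), with an analysis along the lines of Gupta and Tangwongsan (2008).

**Lemma 4.** *In polynomial time we can find a nonempty $T\subseteq V$ such that $G(T)\le24\,\mathrm{cost}(S)$ for every nonempty $S\subsetneq V$.*

*Proof.* Start from a singleton. Add, remove or swap one site, keeping $T$ nonempty, as long as this decreases $G(T)$ by more than $\tau:=G(T)/(6|V|)$. Since $G(T)\ge\min_vf(v)>0$, there are polynomially many steps. Let $T$ be the final set, and let $\tau$ refer to it.

Fix $S$ of finite cost and let $T^*=V\setminus S$. Write $\pi=\pi^T$ and $\pi^*=\pi^{T^*}$. An edit graph attaining $\mathrm{cost}(S)$ empties every site of $T^*$, so $f(T^*)\le\mathrm{cost}(S)$. It also delivers a vector of $\hat{\mathcal B}$ to every site of $S$, while $\pi^*$ vanishes on $T^*$. So $H(\pi^*)\le\mathrm{cost}(S)$, and it suffices to prove $G(T)\le12\,G(T^*)$.

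*Additions.* For $o\in T^*$, local optimality gives $H(\pi)-H(\pi\wedge\pi^{\{o\}})\le f(o)+\tau$. If $\alpha,\alpha'\le\pi$, then Lemma 3(a,b) gives
$$H(\pi)-H(\alpha\wedge\alpha')\le\big(H(\pi)-H(\alpha)\big)+\big(H(\pi)-H(\alpha')\big).$$
By induction over $T^*$, and since $H(\pi\wedge\pi^*)\le H(\pi^*)$,
$$H(\pi)\le H(\pi^*)+f(T^*)+|V|\tau.\tag{5}$$

*Removals and swaps.* Assign each site $u$ to a $\rho$-nearest site $t(u)\in T$. For $s\in T$, let $T_s=T\setminus\{s\}$ if no $o\in T^*$ has $t(o)=s$. Otherwise, let $o_s$ be such an $o$ that is $\rho$-closest to $s$, and let $T_s=(T\setminus\{s\})\cup\{o_s\}$. Each $T_s$ is nonempty, and the sites $o_s$ are distinct.

If $t(u)\ne s$, then $\rho(u,T_s)\le\pi_u$. Suppose $t(u)=s$, and let $o\in T^*$ be $\rho$-nearest to $u$. There are two cases:

- If $t(o)\neq s$, then $\rho(u,t(o))\le\pi_u^*+\rho(o,s)\le\pi_u+2\pi^*_u$.
- If $t(o)=s$, then $\rho(u,o_s)\le\pi_u+\rho(s,o)\le2\pi_u+\pi_u^*$.

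Hence $\pi^{T_s}\le\pi+\xi^s$, where $\xi^s$ equals $\pi+2\pi^*$ on $t^{-1}(s)$ and is zero elsewhere. The $\xi^s$ have disjoint supports, so Lemma 3(b), followed by (a) and (c), gives
$$\sum_{s\in T}\big(H(\pi+\xi^s)-H(\pi)\big)\le H(2\pi+2\pi^*)-H(\pi)\le H(\pi)+4H(\pi^*).$$
Summing the inequalities $G(T_s)\ge G(T)-\tau$ now yields
$$f(T)\le f(T^*)+H(\pi)+4H(\pi^*)+|V|\tau.$$
With (5), we obtain $G(T)\le3f(T^*)+6H(\pi^*)+3|V|\tau\le6\,G(T^*)+G(T)/2$. ∎

The program defining $H$ allows a site to give away everything it owns. We next show that this is never necessary, so the deficit of each site $u$ stays confined to a $\theta(u)$-fraction of a base.

**Lemma 5.** *For every nonempty $T\subseteq V$ there are a distribution $\mu^1$ on $V$ and vectors $b_u\in\mathcal B$, $a_u\in\mathcal I$ such that*
$$\mu^1_u\ge(1-\theta(u))\,b_u+\theta(u)\,a_u\qquad\text{for all }u\in V,$$
$$W(\mu,\mu^1)+\sum_u\theta(u)\,(r-|a_u|)\,\pi^T_u\le H(\pi^T).$$

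*Proof.* Write $\pi=\pi^T$. Among the optimal solutions for $H(\pi)$, choose one maximizing the mass $\sum_qx_{v(q)}(q)$ used at home. Fix a site $u$ and write $\theta=\theta(u)$. Let $Z\subseteq Q$ be the largest set with $x_u(Z)=\mathrm{rk}(Z)$, which exists by Fact 1(b). For $q\notin Z$, we can slightly increase $x_u(q)$ without leaving $\hat{\mathcal I}$.

We claim that $x_u(q)=m_q$ for every $q\notin Z$ with home $u$. Suppose otherwise. If part of $q$ is unused, we increase $x_u(q)$. If not, some $w\ne u$ has $x_w(q)>0$, and we transfer a small amount from $x_w(q)$ to $x_u(q)$. This changes the objective at rate $\pi_w-\pi_u-c(q,w)$, which is at most $0$ by (4). Either change contradicts the choice of $x$.

By Lemma 1(i) and the claim, there is $\hat b\in\hat{\mathcal B}$, supported on shares with home $u$, such that $x_u\ge(1-\theta)\hat b$ outside $Z$. For every $A\subseteq Q$ we therefore have
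$$x_u(Z\setminus A)\ge\mathrm{rk}(Z)-\mathrm{rk}(Z\cap A)\ge\mathrm{rk}(Z\cup A)-\mathrm{rk}(A),$$
$$x_u\big(Q\setminus(Z\cup A)\big)\ge(1-\theta)\big(r-\mathrm{rk}(Z\cup A)\big).$$
Adding these gives $x_u(Q\setminus A)\ge(1-\theta)(r-\mathrm{rk}(A))$.

Extend $(1-\theta)x_u$ to a maximal vector $y\in(1-\theta)\hat{\mathcal I}$ below $x_u$. By Fact 1(a), $y\in(1-\theta)\hat{\mathcal B}$. Also $0\le x_u-y\le\theta x_u$, so $x_u-y\in\theta\hat{\mathcal I}$. Summing over the shares of each point turns $y$ and $x_u-y$ into vectors $(1-\theta)b_u$ and $\theta a_u$, with $r-|x_u|=\theta(r-|a_u|)$. Finally, obtain $\mu^1$ by moving the shares according to $x$ and leaving unused mass at home. ∎

## 6 Matching-Based Rerouting

Fix the set $T$ from Lemma 4 and write $\pi=\pi^T$. We now add further donors, so that no donor is overloaded, and route their supply through intermediate sites.

Compute a shortest-path forest rooted at $T$ for the lengths $d^z$, so that the path from $u$ to its root has length $\pi_u$. The *class* of a non-root site $u$ is $\mathrm{cl}(u)=\lceil\log_2\pi_u\rceil$. In each tree, proceed as follows.

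1. List the non-root sites by nondecreasing class, breaking ties by a fixed depth-first preorder.
2. Cut the list into consecutive groups $U_1,\dots,U_m$, ending a group as soon as its $\theta$-mass reaches $\varepsilon$. All groups have mass below $2\varepsilon$, and all but possibly the last have mass at least $\varepsilon$.
3. Let $s_0$ be the root. For $1\le j<m$, let $s_j$ minimize $f$ over $U_j$.
4. Define the *source* of each $u\in U_j$ as $s(u)=s_{j-1}$. The root is its own source.

Serving each group from its predecessor is the shifting argument of Shmoys and Tardos (1993). Let $T^+\supseteq T$ be the set of all sources. We say that $u$ *visits* $v$ if $v$ lies on the tree path from $s(u)$ to $u$ and is not its topmost site. Equivalently, exactly one of $u$ and $s(u)$ lies in the subtree of $v$. In this case $\mathrm{cl}(v)\le\mathrm{cl}(u)$, because $s(u)$ is the root or precedes $u$ in the list.

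**Lemma 6.** *We have $f(T^+)\lesssim f(T)+\mathrm{OPT}$. Each site is the source of sites of total $\theta$-mass at most $3\varepsilon$. For each site $v$ and each integer $j$, the sites of class $j$ that visit $v$ have total $\theta$-mass at most $12\varepsilon$.*

*Proof.* For $1\le j<m$ we have $f(s_j)\le\varepsilon^{-1}\sum_{u\in U_j}\theta(u)f(u)$, so the first claim follows from Lemma 1(ii). A source serves one group and possibly itself, which gives the second claim.

For the third claim, the sites of class $j$ in the tree of $v$ form at most three intervals of the list: those before, inside and after the subtree of $v$ in preorder. If $u$ visits $v$, then $s(u)$ is not in the interval of $u$. Hence $u$ lies in the group containing the first site of this interval, or in the next group. So at most six groups are involved, each of mass below $2\varepsilon$. ∎

A site may still be visited from arbitrarily many classes, so the routes cannot stop everywhere. We choose the stops by a König decomposition like that of Ganian, Hoang and Wietheger (2025).

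Let $N$ be a positive multiple of $32$ such that all values $N\theta(u)$ are integers. Give each site $u$ exactly $N\theta(u)$ *tokens*. Tokens occur only in the analysis, so the size of $N$ does not matter.

**Lemma 7.** *Each token of each site $u$ can be given an itinerary $s(u)=v_0,v_1,\dots,v_h=u$ such that*

- *(i) $\sum_{i=1}^hd(v_{i-1},v_i)^z\lesssim\pi_u$; and*
- *(ii) each site occurs at most $24\varepsilon N$ times as an inner site of an itinerary.*

*Proof.* Tokens of roots receive the itinerary with $h=0$. Whenever $u$ visits $v$, define the *rate*
$$\kappa(u,v)=\big(\mathrm{cl}(u)-\mathrm{cl}(v)+1\big)^{-2},$$
and let $K$ be a common denominator of all rates. For each token of $u$, write down the sites visited by $u$ in path order, with $K\kappa(u,v)$ consecutive *entries* for the site $v$.

We group the entries in two ways. First, cut the sequence of each token into *blocks* of exactly $K$ consecutive entries, discarding a final remainder of fewer than $K$. Second, by Lemma 6, the total number of entries of a site $v$ is at most
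$$NK\cdot12\varepsilon\sum_{j\ge1}j^{-2}\le24\varepsilon NK.$$
Distribute these entries among $24\varepsilon N$ *bins* of at most $K$ entries each.

Form a bipartite multigraph on the blocks and bins, where each entry that was not discarded joins its block to its bin. Blocks have degree $K$ and bins have degree at most $K$. By Fact 2, some matching selects one entry from every block and at most one from every bin. The itinerary of a token consists of $s(u)$, the sites of its selected entries in order, and $u$, with repetitions removed. This gives (ii).

For (i), associate each edge $e$ of the tree path with its lower endpoint $v$. Let $d_e$ be the $d$-distance between its endpoints, and let $\kappa_e=\kappa(u,v)$. Consider the edges between two consecutive sites $v_{i-1},v_i$ of the itinerary. The entries of the sites strictly between them are consecutive and include no whole block, so there are fewer than $2K$ of them. The two ends contribute a rate of at most $1$ each. Hence $\sum_e\kappa_e\le4$ over these edges, and Hölder's inequality gives
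$$d(v_{i-1},v_i)^z\le\Big(\sum_ed_e\Big)^z\le\Big(\sum_e\kappa_e\Big)^{z-1}\sum_ed_e^z\kappa_e^{1-z}\le4^{z-1}\sum_ed_e^z\kappa_e^{1-z}.$$

The whole path consists of at most two branches directed toward the root. On each branch, the edges whose lower endpoint has class $j$ satisfy $\sum_ed_e^z\le2^j$. Therefore
$$\sum_{i=1}^hd(v_{i-1},v_i)^z\le4^{z-1}\cdot2\sum_{j\ge0}2^{\mathrm{cl}(u)-j}(j+1)^{2z-2}\lesssim2^{\mathrm{cl}(u)}<2\pi_u.\qquad∎$$

We can now complete the algorithm.

**Proof of Theorem 2.** We first decide which donors to dissolve. Fix a strict total order on the pairs of sites that refines the order by distance. Let $\nu(v)$ be the site forming the smallest pair with $v$, so that $d(v,\nu(v))=\Delta_v$. Scan $T^+$ in nonincreasing order of the pairs $\{v,\nu(v)\}$. Add $v$ to the initially empty set $X$ unless $v=\nu(x)$ for some $x$ already in $X$.

By construction, each site of $T^+\setminus X$ equals $\nu(x)$ for some $x\in X$. Moreover, $\nu(x)\notin X$ for every $x\in X$. Indeed, if $\nu(x)$ is scanned after $x$, it is rejected. If it is scanned before $x$, then the two pairs coincide and $\nu(\nu(x))=x$, so accepting $\nu(x)$ would have excluded $x$. In particular, $S:=V\setminus X$ is nonempty.

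The algorithm applies Lemma 2 to both $V$ and $S$. It skips a set for which the required disjoint bases do not exist, and returns the cheaper solution. All steps take polynomial time. If $S^*=V$, then Lemma 2 already gives the result. Otherwise $G(T)\lesssim\mathrm{OPT}$ by Lemma 4, and hence $f(X)\lesssim\mathrm{OPT}$ by Lemma 6. It remains to prove $\mathrm{cost}(S)\lesssim\mathrm{OPT}$, which we do in three phases.

*Phase 1: forming slices.* Pass from $\mu$ to the distribution $\mu^1$ of Lemma 5. Inside $\mu_v^1$, set aside $(1-\theta(v))N$ *full slices* equal to $b_v/N$ and $\theta(v)N$ *partial slices* equal to $a_v/N$. Identify the partial slices of $v$ with its tokens.

*Phase 2: shifting along the itineraries.* Consider only the tokens of sites in $S$. If the itinerary of such a token starts at a source $s\notin X$, prepend a site $x\in X$ with $\nu(x)=s$. Now every itinerary starts in $X$ and ends in $S$.

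By Lemmas 6 and 7, each site $v$ occurs in a non-final position at most
$$24\varepsilon N+3\varepsilon N+3\varepsilon N\le(1-\theta(v))N$$
times. The three terms count inner sites, sources and prepended sites. We can thus reserve a separate full slice for each such occurrence.

Take a token of $u$ with itinerary $v_0,\dots,v_h=u$, and let $\delta=(r-|a_u|)/N$. By Observation 1, moving mass $\delta$ out of the reserved slice at $v_{h-1}$ completes the token's partial slice to a vector of $\mathcal B/N$. What remains of the slice at $v_{h-1}$ lies in $\mathcal I/N$ and again lacks mass $\delta$. Complete it from the reserved slice at $v_{h-2}$, and continue backward in this way. Only the slice at $v_0\in X$ is left incomplete. Each piece of mass moves at most once in this phase.

Call the resulting distribution $\mu^2$. Every site of $S$ now holds $N$ disjoint slices from $\mathcal B/N$. Their sum lies in $\mathcal B$ by convexity, so the site spans.

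The steps prepended at $x\in X$ move at most $3\varepsilon N\cdot r/N\le|\mu_x|$ mass over distance $\Delta_x$, so they cost at most $f(x)$. By Lemma 7(i), all other steps together cost $\lesssim\sum_u\theta(u)(r-|a_u|)\pi_u$. Lemma 5 and (1) now give
$$W(\mu,\mu^2)\lesssim H(\pi)+f(X)\lesssim\mathrm{OPT}.$$

*Phase 3: dissolving $X$.* Move everything at each $x\in X$ to $\nu(x)\in S$. All sites of $S$ still span. Any mass at $x$ in excess of $|\mu_x|$ must have travelled a distance of at least $\Delta_x$ to get there. Hence this phase costs
$$\sum_{x\in X}|\mu^2_x|\Delta_x^z\le f(X)+W(\mu,\mu^2)\lesssim\mathrm{OPT}.$$
A last application of (1) gives $\mathrm{cost}(S)\lesssim\mathrm{OPT}$. ∎

**Proof of Corollary 3.** We may assume that $P$ itself satisfies the requirement, as otherwise there is no solution. Let $P_h$ be the set of points of color $h$. Distinct $\ell$-diversity and strong privacy are the spanning constraints of the matroids with rank functions
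$$\min\big(\ell,\ |\{h:A\cap P_h\ne\emptyset\}|\big)\qquad\text{and}\qquad\sum_h\min\big(L_h,|A\cap P_h|\big),$$
respectively. For $r\le L\le n$, the spanning sets of $M$ with at least $L$ elements are the spanning sets of the elongation of $M$. This is the matroid with rank function $\min(|A|,\mathrm{rk}(A)+L-r)$. A size bound below $r$ holds automatically.

Apply Theorem 2 with $z\in\{1,2\}$ and zero opening costs. For Euclidean $k$-means, take $F=P$. Replacing the centroid of each cluster by its best member at most doubles the cost. To make the distances rational, round all of them up by an amount negligible compared with the smallest nonzero distance, keep zero distances, and take the shortest-path metric. ∎

## 7 Concluding Remarks

Theorem 2 also covers requirements unrelated to colors. For instance, one may demand that the feature vectors in every cluster have full rank, as is needed to fit a separate linear model to each cluster. Since we allow opening costs, the theorem includes the corresponding facility location problems as well. On the other hand, it does not cover the frequency-based forms of $\ell$-diversity, which can be destroyed by adding points to a cluster.

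We have made no attempt to optimize the constants $C_z$, and they are large. Bringing them closer to the ratios for unconstrained clustering is a natural next step. It would also be interesting to know whether a constant ratio is possible when each cluster must span two matroids, as happens with two sensitive attributes. Observation 1 has no direct analogue in that setting.
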